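\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,longtable}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\II}{I\!I}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Spinor genera of holomorphic VOAs]{Spinor genera of holomorphic vertex operator algebras and two conjectures of M\"oller and Rayhaun}
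\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the connected components of the inner $p$-neighbourhood graph of a hyperbolic genus of holomorphic vertex operator algebras of rank at least $3$, for every prime $p$ not dividing the discriminant. It follows that the connectedness conjecture of M\"oller and Rayhaun is true in central charge at most $24$ and false in central charge $32$. We also prove their Siegel--Weil conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Beyond central charge $24$, holomorphic vertex operator algebras (VOAs) are too numerous to be listed, and one has to organize them into families. Following H\"ohn \cite{Ho}, a holomorphic VOA $V$ can be written as a simple current extension of $W\otimes V_L$. Here $W$ is the commutant of a Cartan subalgebra of $V_1$, and $L$ is an even lattice whose rank $r$ is the rank of $V_1$. The holomorphic VOAs with given $W$ and $r$ form a \emph{hyperbolic genus} (\cite{Mo,MR1}). This is the counterpart of a genus of lattices, and Moriwaki \cite{Mo} proved a mass formula for it.

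Two other basic tools for a genus of lattices are Kneser's neighbour method \cite{Kn1} and the Siegel--Weil formula. For VOAs, passing to a $p$-neighbour means applying a $\Z_p$-orbifold construction, and the resulting graph in central charge $24$ was studied in \cite{Mon,HM,MR2}. The neighbour is called \emph{inner} if the automorphisms on both sides are inner. M\"oller and Rayhaun proposed the following two conjectures; see the introductions of \cite{MR2} and \cite{MR1}, respectively.
\begin{enumerate}[(A)]
\item The inner $p$-neighbourhood graph of a hyperbolic genus of holomorphic VOAs is connected for all but finitely many primes $p$.
\item If $r\ge4$, then the weighted average of the characters of the VOAs in a hyperbolic genus is the Poincar\'e series of $\ch_W/\eta^r$.
\end{enumerate}
They proved a weaker form of (A) and gave empirical evidence for it, and they verified (B) for one hyperbolic genus of central charge $24$.

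In this article, we settle both conjectures. Conjecture (B) is true (Theorem \ref{T:SW}). Conjecture (A) is true in central charge at most $24$ and false in central charge $32$ (Theorem \ref{T:main}). In larger central charge, the graph can have arbitrarily many components even if all primes are used together. In all our counterexamples $L$ is a rescaled $E_8$-lattice, which is alone in its genus. Hence (A) cannot be saved by hypotheses which only ensure the connectedness of the corresponding graph of lattices. On the other hand, any two distinct members of a hyperbolic genus are related by a single inner cyclic orbifold construction if composite orders are allowed (Theorem \ref{T:single}). The numbers of components are collected in Table \ref{Table:main}, where $c$ is the central charge, $D\cong L^*/L$, and $l(D)$ is the minimal number of generators of $D$.

\begin{longtable}{|c|c|c|c|}
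\caption{Components of inner $p$-neighbourhood graphs}\label{Table:main}
\\ \hline
Hyperbolic genus& Primes $p$& Components& Reference\\ \hline
$r\ge3$& $p\nmid|D|$& $|\Sigma/\langle[p]\rangle|$& Theorem \ref{T:comp}\\
$r\ge\max\{3,l(D)+2\}$& $p\nmid|D|$& $1$& Proposition \ref{P:stable}\\
$c\le24$& $p\nmid|D|$& $1$& Theorem \ref{T:main}\\
$c=32$, Section \ref{S:A24}& $p\equiv\pm2\bmod5$& $1$& Theorem \ref{T:main}\\
$c=32$, Section \ref{S:A24}& $p\equiv\pm1\bmod5$& $2$& Theorem \ref{T:main}\\
Section \ref{S:cyc}, $n_i=\ell_i^2$& all together& $\ge2^{t-1}$& Theorem \ref{T:main}\\
\hline
\end{longtable}

Our starting point is the method of Betsumiya, Lam and Shimakura \cite{BLS1}, which goes back to \cite{Sh}. The irreducible $W$-modules form a finite quadratic space $\irr(W)$, and conjugation of modules gives a homomorphism
$$\mu:\Aut(W)\to O(\irr(W)).$$
For some cyclic orbifolds $W$ of lattice VOAs, they located the image of $\mu$ by following the orbit of an irreducible module of conformal weight $1$. The result was used in \cite{BLS2} to distinguish the extensions of $W\otimes V_L$. We show that the same image decides Conjecture (A).

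First, we attach to a hyperbolic genus a finite elementary abelian $2$-group $\Sigma$, built from the determinants and spinor norms of the $\ell$-adic lifts of $\mu(\Aut(W))$. It divides the hyperbolic genus into \emph{spinor genera}, and it determines the components of the graph. The arithmetic tools here are classical: Kneser's use of strong approximation, and the method of Miranda and Morrison \cite{MM} for keeping track of isometries of discriminant groups. In the same setting, (B) follows from the Siegel--Weil formula for lattice cosets, and it holds for each spinor genus separately.

Next, we look for $W$ with $\Sigma\neq1$. Our main example is the fixed-point subVOA of a group $5^4$ in the VOA of the Niemeier lattice with root system $A_{24}$. We prove that its irreducible modules of conformal weight $1$ are the non-zero pure tensors in $\irr(W)\cong\F_5^4\otimes\F_5^2$. This forces every automorphism of $W$, including any that is not induced from the lattice VOA, to have trivial spinor norm.

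The article is arranged as follows. Section 2 collects the known results on lattices and VOAs that we use. In Section 3, we translate inner neighbours into lattice terms. In Section 4, we introduce spinor genera and prove the formula for the components and Conjecture (B). In Section 5, we bound the image of $\mu$ for some orbifold VOAs. In Section 6, we apply these results to Conjecture (A).

\section{Preliminary}

We write $\e(z)=\exp(2\pi\sqrt{-1}z)$. The letters $p$ and $\ell$ denote primes.

\subsection{Lattices}

Let $L$ be an even lattice with bilinear form $(\cdot|\cdot)$, and set $q(v)=(v|v)/2$. Then $q$ induces a non-degenerate $\Q/\Z$-valued quadratic form on $\D(L)=L^*/L$. We set $L_\ell=\Z_\ell\otimes L$, so that $\D(L)=\bigoplus_\ell\D(L_\ell)$. The map on discriminant groups induced by an isometry $f$ is denoted by $\bar f$.

\begin{lemma}[{\cite[Corollary 1.9.4, Theorems 1.9.5 and 1.14.2]{Ni}}]\label{L:Nik}
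Let $L$ and $L'$ be even lattices of the same signature and let $\psi:\D(L)\to\D(L')$ be an isometry.
\begin{enumerate}[{\rm (1)}]
\item For every $\ell$, the $\ell$-part of $\psi$ is induced by an isometry $L_\ell\to L'_\ell$. In particular, $\Q\otimes L\cong\Q\otimes L'$.
\item If $L$ is indefinite of rank at least $\max\{3,l(\D(L))+2\}$, then $\psi$ is induced by an isometry $L\to L'$.
\end{enumerate}
\end{lemma}

Two even lattices on the same space, over $\Z$ or over $\Z_p$, are \emph{$p$-neighbours} if their intersection has index $p$ in both.

\subsection{Spinor norms}

Let $E$ be a positive-definite quadratic space over $\Q$ of dimension at least $3$. Set $E_\ell=\Q_\ell\otimes E$ and let $O_\A(E)$ be the orthogonal group of $E$ over the finite adeles. Set
$$\Delta_\ell=\{\pm1\}\times\Q_\ell^\times/(\Q_\ell^\times)^2,\qquad \Delta_\ell^0=\{\pm1\}\times\Z_\ell^\times/(\Z_\ell^\times)^2.$$
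Let $\Delta$ be the restricted product of the $\Delta_\ell$ with respect to the $\Delta_\ell^0$, and let $\Delta_\Q$ be the diagonal image of $\{\pm1\}\times\Q_{>0}$ in $\Delta$. The determinant and the spinor norm give homomorphisms
$$\vartheta:O(E_\ell)\to\Delta_\ell,\qquad\vartheta:O_\A(E)\to\Delta,$$
normalized so that the reflection in $v\in E_\ell$ is sent to $(-1,q(v))$. The next lemma is classical; see \cite[\S\S82, 91--93, 101 and 104]{OM} and \cite[Chapter VII]{MM}. Part (4) is the strong approximation theorem.

\begin{lemma}\label{L:spin}\
\begin{enumerate}[{\rm (1)}]
\item $\vartheta(O(E_\ell))=\Delta_\ell$, $\vartheta(O_\A(E))=\Delta$ and $\vartheta(O(E))=\Delta_\Q$.
\item Let $M$ be an even unimodular $\Z_p$-lattice on $E_p$. Then $E_p$ is isotropic and $\vartheta(O(M))=\Delta_p^0$. If $p$ is odd and $k\in O(M)$, then $\vartheta(k)$ is given by the determinant and the spinor norm of $k$ on $M/pM$.
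\item Any two even unimodular $\Z_p$-lattices on $E_p$ are joined by a chain of $p$-neighbours. Every $p$-neighbour of such a lattice $M$ is $tM$ for some $t\in O(E_p)$ with $\vartheta(t)=(1,p)$.
\item If $E_p$ is isotropic and $H$ is an open subgroup of $O_\A(E)$, then the kernel of $\vartheta:O_\A(E)\to\Delta$ is contained in $O(E)\,O(E_p)\,H$.
\end{enumerate}
\end{lemma}

\subsection{VOAs, modules and automorphisms}

A VOA is \emph{strongly regular} if it is rational, $C_2$-cofinite, self-dual and of CFT-type. Holomorphic VOAs are always assumed to be strongly regular. An automorphism of $V$ is \emph{inner} if it is a product of automorphisms $\exp(a_{(0)})$ with $a\in V_1$. We set $\sigma_h=\exp(2\pi\sqrt{-1}h_{(0)})$. For an irreducible module $M$, we denote its conformal weight by $\varepsilon(M)$, and we set $\ch_M(\tau)=\mathrm{tr}_M\,\e(\tau(L(0)-c/24))$.

We call a strongly regular VOA $W$ \emph{pointed} if all its irreducible modules are simple currents of categorical dimension $1$. The condition on dimensions is automatic if all irreducible modules other than $W$ have positive conformal weight. Let $W$ be pointed. We write $D=\irr(W)$ for the group of irreducible modules under the fusion product, and $W^x$ for the module labelled by $x\in D$. We use the following facts (see \cite{EMS,HM,MR1}).

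The map $q(x)=-\varepsilon(W^x)+\Z$ is a non-degenerate quadratic form on $D$. (The sign is opposite to that in \cite{BLS1}.) If $b$ is its bilinear form, then
\begin{equation}\label{Eq:S}
\ch_{W^x}(-1/\tau)=|D|^{-1/2}\sum_{y\in D}\e(b(x,y))\,\ch_{W^y}(\tau).
\end{equation}
If $q$ vanishes on a subgroup $I$, then $\bigoplus_{x\in I}W^x$ has a simple VOA structure extending its $W$-module structure, and this structure is unique up to isomorphism. When it is of CFT-type, it is strongly regular, and it is holomorphic if and only if $I=I^\perp$. We call a subgroup $I$ with $q|_I=0$ and $I=I^\perp$ \emph{Lagrangian}.

Conjugation of modules by automorphisms preserves fusion products and conformal weights. It therefore defines $\mu:\Aut(W)\to O(D)$, and we set
$$A=\mu(\Aut(W)).$$

\subsection{Hyperbolic genera}

Let $W$ be a pointed VOA with $W_1=0$. A \emph{marked lattice} is a pair $(L,\phi)$ of a positive-definite even lattice $L$ and an isometry $\phi:\D(L)\to D$. We also view $\phi$ as a map on $L^*$. Its graph
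$$\Gamma(L,\phi)=\{(\phi(\alpha),\alpha)\mid\alpha\in L^*\}\subset D\times(\Q\otimes L)$$
is Lagrangian for the $\Q/\Z$-valued form $Q(x,\alpha)=q(\alpha)-q(x)$. We obtain a simple current extension of $W\otimes V_L$,
\begin{equation}\label{Eq:V}
V(L,\phi)=\bigoplus_{\lambda+L\in\D(L)}W^{\phi(\lambda)}\otimes V_{\lambda+L}=\bigoplus_{(x,\alpha)\in\Gamma(L,\phi)}W^x\otimes M(1,\alpha).
\end{equation}
Here $M(1,\alpha)$ is the irreducible module of highest weight $\alpha$ for the Heisenberg VOA $M(1)$ of $\C\otimes L$.

\begin{theorem}[\cite{DM,Ma,Ho}; see also \cite{HM,MR1}]\label{T:str}
Let $V$ be a holomorphic VOA. Then $V_1$ is reductive. The commutant $W$ of a Cartan subalgebra $\h$ of $V_1$ is pointed, $W_1=0$, and $V=V(L,\phi)$ for a marked lattice with $\C\otimes L=\h$.
\end{theorem}

Let $\G(W,r)$ be the set of isomorphism classes of holomorphic VOAs for which $\dim\h=r$ and the commutant of $\h$ is isomorphic to $W$. By \cite{MR1}, the non-empty sets $\G(W,r)$ are exactly the hyperbolic genera of holomorphic VOAs. Let $G_V$ be the subgroup of $O(L)$ induced by the automorphisms of $V$ which preserve $\h$. The following description is known (cf.\ \cite{Ho,BLS2,MR1}), and we recall the argument.

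\begin{proposition}\label{P:iso}\
\begin{enumerate}[{\rm (1)}]
\item $V(L,\phi)\in\G(W,r)$ for every marked lattice $(L,\phi)$ of rank $r$.
\item $V(L,\phi)\cong V(L',\phi')$ if and only if $\phi'\bar f\phi^{-1}\in A$ for some isometry $f:L\to L'$. Moreover, $G_{V(L,\phi)}=\{f\in O(L)\mid\phi\bar f\phi^{-1}\in A\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For purely imaginary $\tau$ all characters are positive. Using the case $x=0$ of \eqref{Eq:S} twice, we get
$$\ch_{W^y}(\tau)\le|D|^{1/2}\ch_W(-1/\tau)\le|D|\,\ch_W(\tau).$$
Hence $\varepsilon(W^y)\ge0$ for all $y$, and $V(L,\phi)$ is of CFT-type and holomorphic. Since $W_1=0$, \eqref{Eq:V} shows that $\C\otimes L$ is a Cartan subalgebra with commutant $W$.

(2) Cartan subalgebras are conjugate under inner automorphisms, so it suffices to consider isomorphisms which send $\C\otimes L$ to $\C\otimes L'$. Such an isomorphism restricts to an automorphism of $W$ and induces an isometry $f:L\to L'$. Comparing the decompositions \eqref{Eq:V}, we see that $\phi'\bar f\phi^{-1}\in A$. Conversely, for such an $f$ there is an isomorphism $W\otimes V_L\to W\otimes V_{L'}$ which induces $f$ and matches the two sets of simple currents. It extends by the uniqueness of simple current extensions (cf.\ \cite[Theorem 3.3]{Sh}).
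\end{proof}

\section{Inner neighbours and marked lattices}

In this section, we describe inner neighbours by means of the groups $\Gamma(L,\phi)$.

\begin{definition}[cf.\ {\cite[Section 8]{MR2}}]
Holomorphic VOAs $V$ and $V'$ are \emph{inner $n$-neighbours} if there are inner automorphisms $\sigma$ of $V$ and $\sigma'$ of $V'$, both of order $n$, and an identification $U=V^\sigma=(V')^{\sigma'}$ such that $U$ is the only irreducible $U$-module occurring in both $V$ and $V'$. The \emph{inner $p$-neighbourhood graph} of $\G=\G(W,r)$ has vertex set $\G$, and its edges join inner $p$-neighbours.
\end{definition}

Thus $V'$ is obtained from $V$ by the orbifold construction of \cite{EMS} for $\sigma$. We say that marked lattices on the same rational space, with graphs $\Gamma$ and $\Gamma'$, are \emph{$n$-adjacent} if $\Gamma/(\Gamma\cap\Gamma')$ and $\Gamma'/(\Gamma\cap\Gamma')$ are cyclic of order $n$.

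\begin{lemma}\label{L:adj}
Holomorphic VOAs $V$ and $V'$ are inner $n$-neighbours if and only if $V\cong V(L,\phi)$ and $V'\cong V(L',\phi')$ for the same $W$ and some $n$-adjacent marked lattices.
\end{lemma}

\begin{proof}
Suppose that the marked lattices are $n$-adjacent. Both VOAs are simple current extensions of $W\otimes V_{L\cap L'}$. By uniqueness, their subVOAs indexed by $\Gamma\cap\Gamma'$ are isomorphic. Since $\Gamma\cong L^*$, every character of $\Gamma/(\Gamma\cap\Gamma')$ has the form $(x,\alpha)\mapsto\e((h|\alpha))$. So this subVOA is $V^{\sigma_h}$ for some $\sigma_h$ of order $n$, and likewise for $V'$. The other eigenspaces of $V$ and $V'$ have no irreducible $W\otimes M(1)$-submodule in common.

Conversely, let $U=V^\sigma=(V')^{\sigma'}$ be as in the definition. The inner automorphisms form a connected reductive group, so an element of finite order lies in a maximal torus. Hence $\sigma=\sigma_h$ and $\sigma'=\sigma_{h'}$, where $h$ and $h'$ lie in Cartan subalgebras $\h\subset V_1$ and $\h'\subset V'_1$. Both $\h$ and $\h'$ are Cartan subalgebras of $U_1$. They are conjugate under a product of automorphisms $\exp(a_{(0)})$ with $a\in U_1$, and these act on $V'$ and commute with $\sigma'$. We may therefore assume $\h=\h'$.

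The commutants of $\h$ in $V$ and in $V'$ then lie in $U$, so they coincide. By Theorem \ref{T:str}, $V$ and $V'$ have the form \eqref{Eq:V}, and $U$ is indexed by a subgroup $\Gamma_0\subset\Gamma\cap\Gamma'$ with $\Gamma/\Gamma_0$ and $\Gamma'/\Gamma_0$ cyclic of order $n$. In particular,$L$ and $L'$ span the same rational space. An element of $(\Gamma\cap\Gamma')\setminus\Gamma_0$ would give non-trivial eigenspaces of $\sigma$ and $\sigma'$ induced from the same $W\otimes V_{L\cap L'}$-module, which is excluded. Hence $\Gamma_0=\Gamma\cap\Gamma'$.
\end{proof}

We write $D_\ell$ and $\phi_\ell$ for the $\ell$-parts of $D$ and $\phi$.

\begin{lemma}\label{L:local}\
\begin{enumerate}[{\rm (1)}]
\item Let $p\nmid|D|$. Then $(L,\phi)$ and $(L',\phi')$ are $p$-adjacent if and only if $L_p$ and $L'_p$ are $p$-neighbours and $(L_\ell,\phi_\ell)=(L'_\ell,\phi'_\ell)$ for all $\ell\ne p$.
\item If $q(L)\subset p^2\Z$, then no marked lattice is $p$-adjacent to $(L,\phi)$.
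\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Z_\ell\otimes\Gamma(L,\phi)$ is the graph of $\phi_\ell:L_\ell^*\to D_\ell$, and it is $L_p$ for $\ell=p$. Indices can be computed locally, so the assertion follows.

(2) Suppose that $\Gamma'$ is the graph of a $p$-adjacent marked lattice, and set $\Gamma_0=\Gamma\cap\Gamma'$. There is $h\in p^{-1}L\setminus L$ with $\Gamma_0=\{(x,\alpha)\in\Gamma\mid(h|\alpha)\in\Z\}$. By assumption, $h\in L^*$ and $q(h)\in\Z$. Hence $(\phi(h),h)\in\Gamma_0$.

We have $\Gamma'\subset\Gamma_0^\perp=\Gamma+\Z(0,h)$ and $\Gamma'\not\subset\Gamma$. Thus $\Gamma'$ contains $(x,\alpha+h)$ for some $(x,\alpha)\in\Gamma$. Since $Q$ vanishes on $\Gamma'$, we get $(h|\alpha)\in\Z$. So $(x,\alpha)\in\Gamma_0$ and $(0,h)\in\Gamma'$. Now the graph $\Gamma'$ contains both $(0,h)$ and $(\phi(h),h)$, although $\phi(h)\ne0$. This is a contradiction.
\end{proof}

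The proof of the next theorem uses the familiar description of a genus by isotropic vectors in a Lorentzian lattice (cf.\ \cite[Chapter 26]{CS} and \cite{Mo}).

\begin{theorem}\label{T:single}
Two non-isomorphic holomorphic VOAs lie in the same hyperbolic genus if and only if they are inner $n$-neighbours for some $n$.
\end{theorem}

\begin{proof}
One direction follows from Lemma \ref{L:adj}. For the other, let $V(L,\phi)$ and $V(L',\phi')$ be distinct elements of $\G(W,r)$; then $r\ge1$. By Lemma \ref{L:Nik} (2), we can identify $M=L\oplus\II_{1,1}$ with $L'\oplus\II_{1,1}$ so that $\phi$ and $\phi'$ give the same map $\psi:M^*\to D$. Let $e$ and $e'$ be primitive isotropic vectors in the two copies of $\II_{1,1}$. Then $L^*=(M^*\cap e^\perp)/\Z e$, and similarly for $(L')^*$. By Proposition \ref{P:iso}, $e'\neq\pm e$. Since $M$ is Lorentzian, $m=(e|e')$ is non-zero.

Let $\pi$ be the orthogonal projection of $\Q\otimes M$ onto $E=\{e,e'\}^\perp$. It realizes both marked lattices on $E$, with
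$$\Gamma=\{(\psi(v),\pi(v))\mid v\in M^*\cap e^\perp\}$$
and the analogous $\Gamma'$. Both graphs contain $\Gamma_0=\{(\psi(v),v)\mid v\in M^*\cap E\}$. The map $v\mapsto(v|e')$ embeds $\Gamma/\Gamma_0$ into $\Z/m\Z$. Hence $\Gamma/(\Gamma\cap\Gamma')$ is cyclic, and by symmetry so is $\Gamma'/(\Gamma\cap\Gamma')$. Their orders agree because $L^*$ and $(L')^*$ have the same covolume. Lemma \ref{L:adj} completes the proof.
\end{proof}

\section{Spinor genera of holomorphic VOAs}\label{S:spinor}

Throughout this section, $\G=\G(W,r)$ is a hyperbolic genus with $r\ge3$. We fix a marked lattice $\xi=(L,\phi)$ of rank $r$ and set $E=\Q\otimes L$.

\subsection{The group $\Sigma$ and connected components}

The group $O_\A(E)$ acts on the marked lattices on $E$ by $g(M,\psi)=(gM,\psi\bar g^{-1})$. By Lemma \ref{L:Nik} (1), this action is transitive, and every marked lattice of rank $r$ can be realized on $E$. Consider the compact open subgroup
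$$K=\Big\{k\in\prod_\ell O(L_\ell)\ \Big|\ \phi\bar k\phi^{-1}\in A\Big\}.$$
By Proposition \ref{P:iso}, the map $g\mapsto V(g\xi)$ gives
\begin{equation}\label{Eq:dc}
O(E)\backslash O_\A(E)/K\cong\G,\qquad G_{V(g\xi)}=O(E)\cap gKg^{-1}.
\end{equation}

\begin{definition}
Set $\Sigma=\Delta/\Delta_\Q\vartheta(K)$, and let $s:\G\to\Sigma$ send $V(g\xi)$ to the class of $\vartheta(g)$. The fibres of $s$ are the \emph{spinor genera} in $\G$. For $p\nmid|D|$, let $[p]\in\Sigma$ be the class of $(1,p)\in\Delta_p$.
\end{definition}

By \eqref{Eq:dc} and Lemma \ref{L:spin} (1), $s$ is well defined and surjective. Let $S$ be the set of prime divisors of $|D|$, and let $K_S=K\cap\prod_{\ell\in S}O(L_\ell)$. By Lemma \ref{L:spin} (2), $\vartheta(K)=\vartheta(K_S)\times\prod_{\ell\notin S}\Delta_\ell^0$. Since the valuations outside $S$ can be removed by a positive rational number, we obtain
\begin{equation}\label{Eq:Sigma}
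\Sigma\cong\Big(\prod_{\ell\in S}\Delta_\ell\Big)\Big/\big\langle\vartheta(K_S),\ (-1,1),\ (1,\ell)\ (\ell\in S)\big\rangle.
\end{equation}
Here $(-1,1)$ and $(1,\ell)$ are embedded diagonally. Under \eqref{Eq:Sigma}, the class $[p]$ corresponds to the diagonal element $(1,p)$. Note also that $\Sigma$ is generated by the image of $\prod_{\ell\in S}\Delta_\ell^0$.

\begin{theorem}\label{T:comp}\
\begin{enumerate}[{\rm (1)}]
\item Let $p\nmid|D|$. If $V,V'\in\G$ are inner $p$-neighbours, then $s(V')=s(V)[p]$. Moreover, $s$ induces a bijection from the set of components of the inner $p$-neighbourhood graph of $\G$ to $\Sigma/\langle[p]\rangle$.
\item Conjecture {\rm (A)} holds for $\G$ if and only if $\Sigma=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemmas \ref{L:adj}, \ref{L:local} (1) and \ref{L:spin} (3), every edge joins $V(g\xi)$ to $V(tg\xi)$ for some $g\in O_\A(E)$ and some $t\in O(E_p)$ with $\vartheta(t)=(1,p)$. This proves the first assertion. The same lemmas show that $V(g\xi)$ and $V(tg\xi)$ lie in the same component for every $t\in O(E_p)$.

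Suppose that $V(g\xi)$ and $V(g'\xi)$ have the same image in $\Sigma/\langle[p]\rangle$. For $t\in O(E_p)$, $f\in O(E)$ and $k\in K$, replacing $g'$ by $tfg'k$ does not change the component of $V(g'\xi)$. By Lemma \ref{L:spin} (1), we may thus assume $\vartheta(g')=\vartheta(g)$. Lemma \ref{L:spin} (4) with $H=gKg^{-1}$ gives $g'\in O(E)O(E_p)gK$. Hence the two VOAs lie in the same component.

(2) If $p\equiv1\pmod{8|D|}$, then $p$ is a square in $\Z_\ell^\times$ for all $\ell\in S$, and $[p]=1$. So the graph has exactly $|\Sigma|$ components for infinitely many $p$. If $\Sigma=1$, it is connected for all $p\nmid|D|$.
\end{proof}

\begin{lemma}\label{L:inK}\
\begin{enumerate}[{\rm (1)}]
\item If $v\in L_\ell$ and $q(v)\in\Z_\ell^\times$, then $\vartheta(K)$ contains $(-1,q(v))\in\Delta_\ell$.
\item If $L_2$ has an orthogonal summand $(\sqrt2\,\II_{1,1})_2$, then $\vartheta(K)$ contains $(1,u)\in\Delta_2$ for every $u\in\Z_2^\times$.
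\end{enumerate}
\end{lemma}

\begin{proof}
In (1), take the reflection in $v$. In (2), take $\mathrm{diag}(u,u^{-1})$ with respect to an isotropic basis of the summand. These isometries act trivially on the discriminant group, so they lie in $K$.
\end{proof}

\begin{proposition}\label{P:stable}
If $r\ge l(D)+2$, then $\Sigma=1$. In particular, Conjecture {\rm (A)} holds for the hyperbolic genus of $V\otimes V_{E_8}$ for every holomorphic VOA $V$.
\end{proposition}

\begin{proof}
Every $L_\ell$ has an even unimodular orthogonal summand of rank at least $2$. Its quadratic form represents every non-zero element of $\F_\ell$, and hence every unit of $\Z_\ell$ by Hensel's lemma. By Lemma \ref{L:inK} (1), $\vartheta(K)$ contains every $\Delta_\ell^0$.
\end{proof}

\subsection{The Siegel--Weil identity}

In this subsection, we assume $r\ge4$. Let $c\in8\Z$ be the central charge of the VOAs in $\G$. Let $B$ be the stabilizer of $\infty$ in $\SL_2(\Z)$, let $j(\gamma,\tau)$ be the usual automorphy factor, and let $\epsilon$ be the multiplier system of the Dedekind function $\eta$. When $r=4$, sums over $B\backslash\SL_2(\Z)$ are taken in Hecke's sense: we insert the factor $|j(\gamma,\tau)|^{-z}$ and continue analytically to $z=0$.

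Let $(\mathfrak e_x)_{x\in D}$ be the standard basis of $\C[D]$. Let $\varphi_x$ be the characteristic function of the closure of the coset $\phi^{-1}(x)\subset L^*$ in the finite adelization of $E$. The theta series of the marked lattice $g\xi$ is
$$\Theta(g,\tau)=\sum_{x\in D}\sum_{v\in E}\varphi_x(g^{-1}v)\,\e(q(v)\tau)\,\mathfrak e_x.$$
It transforms with weight $r/2$ under the Weil representation $\rho$. On the standard generators of the metaplectic group, $\rho$ is given by
$$\mathfrak e_x\mapsto\e(q(x))\mathfrak e_x,\qquad\mathfrak e_x\mapsto\frac{\e(-r/8)}{|D|^{1/2}}\sum_{y\in D}\e(-b(x,y))\mathfrak e_y.$$
The Siegel--Weil formula (\cite{We} for $r>4$ and \cite{KR} for $r=4$; cf.\ \cite[Section 2]{BY} for this form) states that
\begin{equation}\label{Eq:SW}
\int_{O(E)\backslash O_\A(E)}\Theta(g,\tau)\,dg=\sum_{\gamma\in B\backslash\SL_2(\Z)}j(\gamma,\tau)^{-r/2}\rho(\gamma)^{-1}\mathfrak e_0,
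\end{equation}
where $dg$ is the invariant probability measure. The summands do not depend on the metaplectic lift of $\gamma$. The next lemma is an argument of Kneser (cf.\ \cite{Kn2}).

\begin{lemma}\label{L:twist}
For every non-trivial character $\chi$ of $\Sigma$,
$$\int_{O(E)\backslash O_\A(E)}\chi(\vartheta(g))\,\Theta(g,\tau)\,dg=0.$$
\end{lemma}

\begin{proof}
Split the sum over $E$ into $O(E)$-orbits. The stabilizer of $v$ is $O(v^\perp)$, and the contribution of the orbit of $v$ to the $x$-component is a multiple of
$$\int_{O(v^\perp)\backslash O_\A(E)}\chi(\vartheta(g))\,\varphi_x(g^{-1}v)\,dg.$$
The function $\varphi_x(g^{-1}v)$ is left invariant under $O_\A(v^\perp)$. So this integral has the integral of $\chi\circ\vartheta$ over $O(v^\perp)\backslash O_\A(v^\perp)$ as a factor. Since $\dim v^\perp\ge3$, Lemma \ref{L:spin} (1) shows that $\chi\circ\vartheta$ is non-trivial on $O_\A(v^\perp)$. Hence this factor is zero.
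\end{proof}

The case $\mathcal S=\G$ of the following theorem is Conjecture (B).

\begin{theorem}\label{T:SW}
Let $r\ge4$ and let $\mathcal S\subset\G$ be a non-empty union of spinor genera. Then
$$\sum_{V\in\mathcal S}\frac{\ch_V(\tau)}{|G_V|}=\Big(\sum_{V\in\mathcal S}\frac1{|G_V|}\Big)\sum_{\gamma\in B\backslash\SL_2(\Z)}\epsilon(\gamma)^c\,\frac{\ch_W(\gamma\tau)}{\eta(\gamma\tau)^r}.$$
\end{theorem}

\begin{proof}
Let $F_\tau$ be the linear form on $\C[D]$ with $F_\tau(\mathfrak e_x)=\ch_{W^x}(\tau)/\eta(\tau)^r$. By \eqref{Eq:V}, $\ch_{V(g\xi)}(\tau)=F_\tau(\Theta(g,\tau))$. By \eqref{Eq:dc}, the double coset of $V$ has measure proportional to $1/|G_V|$. So the weighted average of $\ch_V$ over $\mathcal S$ is the value of $F_\tau$ on the average of $\Theta$ over the preimage of $\mathcal S$. The characteristic function of this preimage is a linear combination of the characters $\chi\circ\vartheta$. By Lemma \ref{L:twist}, the average of $\Theta$ over it is therefore \eqref{Eq:SW}.

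Next, we have
$$F_{\gamma\tau}=\epsilon(\gamma)^{-c}j(\gamma,\tau)^{-r/2}F_\tau\circ\rho(\gamma)^{-1}.$$
It suffices to check this on generators. For $\tau\mapsto\tau+1$, both sides multiply $F_\tau(\mathfrak e_x)$ by $\e(-q(x)-c/24)$. For $\tau\mapsto-1/\tau$ we have $\epsilon^c=1$, and the identity follows from \eqref{Eq:S} and $\eta(-1/\tau)=\e(-1/8)\tau^{1/2}\eta(\tau)$. Applying $F_\tau$ to the right-hand side of \eqref{Eq:SW} now gives the theorem.
\end{proof}

\section{Modules of conformal weight one and the image of $\mu$}

The group $A$ preserves the set
$$T=\{x\in D\mid\varepsilon(W^x)=1\}.$$
In this section, we determine $T$ for some orbifold VOAs and use it to bound $A$.

\subsection{An orbifold associated with the root system $A_{24}$}\label{S:A24}

The Niemeier lattice with root system $A_{24}$ is
$$N=\Big\{(v_i)\in(\tfrac15\Z)^{25}\ \Big|\ \sum_iv_i=0,\ v_i-v_j\in\Z\text{ for all }i,j\Big\}.$$
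We have $(V_N)_1=\mathfrak{sl}_{25}$. The group $\SL_{25}(\C)$ acts on $V_N$ by inner automorphisms, and the kernel is the central subgroup of order $5$.

Let $5^{1+4}\subset\SL_{25}(\C)$ be the extraspecial group of exponent $5$ which acts on the functions on $\F_5^2$ by translations and by multiplication by characters. Its image $P$ in $\Aut(V_N)$ is elementary abelian of order $5^4$. We write $P$ additively, and we denote by $\omega$ the symplectic form on $P$ given by commutators in $5^{1+4}$. The Weil representation embeds the perfect group $\Sp_4(5)$ into $\SL_{25}(\C)$. This subgroup normalizes $P$ and acts on it in the natural way. Set
$$W=V_N^P.$$
By \cite{Mi,CM}, $W$ is strongly regular. As a $P$-module, $\mathfrak{sl}_{25}$ is the sum of all non-trivial characters, each occurring once. In particular $W_1=0$.

For $g\in P$, let $V_N[g]$ be the irreducible $g$-twisted $V_N$-module. For $y\in P$, there is an invertible operator $\hat y$ on $V_N[g]$, unique up to a scalar, with $\hat yY(v,z)\hat y^{-1}=Y(yv,z)$.

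\begin{lemma}\label{L:top}
Let $g\in P\setminus\{0\}$. Then $V_N[g]$ has conformal weight $1$, and its weight $1$ subspace has dimension $5$. If $\omega(g,y)\ne0$, then $\hat y$ has five distinct eigenvalues on this subspace.
\end{lemma}

\begin{proof}
Since $\Sp_4(5)$ is transitive on $P\setminus\{0\}$, we may assume that $g$ is diagonal. After ordering the coordinates, $g=\sigma_h$ with
$$h=\tfrac15((-2)^5,(-1)^5,0^5,1^5,2^5),$$
where the exponents denote repetition. Up to the sign of $h$, which plays no role, $V_N[g]=\bigoplus_{\beta\in h+N}M(1,\beta)$, and $M(1,\beta)$ has lowest weight $q(\beta)$ (\cite{Li}).

For $\beta\in h+N$, each class in $\frac15\Z/\Z$ occurs exactly five times among the coordinates of $\beta$. Hence $(\beta|\beta)\ge5\cdot\frac{10}{25}=2$. Equality holds exactly for the five vectors obtained from $h$ by permuting the five blocks cyclically. If $\omega(g,y)\ne0$, then $y$ is represented by a monomial matrix which permutes these blocks cyclically and transitively. So $\hat y$ permutes the five corresponding weight spaces cyclically, and the assertion follows.
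\end{proof}

\begin{lemma}\label{L:DA24}
The VOA $W$ is pointed. There is an isomorphism of $\Sp_4(5)$-modules $D\cong P\oplus P$ such that
$$b((g,x),(g',x'))=\tfrac15\big(\omega(g,x')-\omega(x,g')\big)$$
and $V_N[g]\cong\bigoplus_{x\in P}W^{(g,x)}$ as $W$-modules.
\end{lemma}

\begin{proof}
The twisted modules $V_N[g]$ generate a pointed fusion category whose associator is a class $\kappa\in H^3(P,\C^\times)$, and the category of $W$-modules is its Drinfeld centre (\cite{DNR}). Conjugation by the normalizer of $P$ preserves $\kappa$. The $\GL(P)$-module $H^3(P,\C^\times)\cong H^4(P,\Z)$ is an extension of $\bigwedge^3P^*$ by $\mathrm{Sym}^2P^*$. The group $\Sp_4(5)$ fixes no non-zero vector in either module: $-1$ negates the first, and there is no non-zero invariant symmetric form on $P$. Hence $\kappa$ is trivial.

It follows that all irreducible $W$-modules are simple currents, and that $D$ is the hyperbolic space $P\oplus P^*$. By Lemma \ref{L:top}, those other than $W$ have positive conformal weight, so $W$ is pointed. The submodules of $V_N$ form a Lagrangian subspace $I$. Assigning to a module its twisted sector gives an $\Sp_4(5)$-isomorphism $D/I\cong P$, and $V_N[g]$ is the multiplicity-free sum of the modules over $g$.

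The Lagrangian complements of $I$ form an affine space under $\bigwedge^2P^*$. This module is the sum of the trivial module and the $5$-dimensional orthogonal module. The first cohomology group of $\Sp_4(5)$ vanishes for the former because the group is perfect, and for the latter by \cite{JP}. Hence there is an invariant Lagrangian complement, which we identify with $P$. The form $b$ identifies $I$ with $P^*$, and $\omega$ identifies $P^*$ with $P$. This gives the required isomorphism.
\end{proof}

Thus $D=P\otimes\F_5^2$, and $5b$ is the tensor product of $\omega$ with the determinant form on $\F_5^2$.

\begin{proposition}\label{P:segre}
The set $T$ consists of the non-zero pure tensors in $P\otimes\F_5^2$.
\end{proposition}

\begin{proof}
Set $T_g=\{x\in P\mid(g,x)\in T\}$. By the decomposition of $\mathfrak{sl}_{25}$, we have $T_0=P\setminus\{0\}$.

Let $g\ne0$. The operators $\hat y$ commute with $W$, so they act by scalars on each summand $W^{(g,x)}$ of $V_N[g]$. Lemma \ref{L:top} then gives $|T_g|=5$. The set $T_g$ is invariant under the stabilizer of $g$ in $\Sp_4(5)$. By Witt's theorem, the orbits of this stabilizer on $P\setminus\F_5g$ have length $120$ or $125$. Hence $T_g=\F_5g$.
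\end{proof}

Let $\Omega(D)$ be the group of isometries of $D$ with determinant $1$ and trivial spinor norm.

\begin{proposition}\label{P:Omega}
For $W=V_N^P$, we have $A\subset\Omega(D)$.
\end{proposition}

\begin{proof}
Let $a\in A$. The only $4$-dimensional subspaces consisting of pure tensors are the six spaces $P\otimes\lambda$, where $\lambda$ is a line in $\F_5^2$. By Proposition \ref{P:segre}, $a$ permutes them. Choose $v\in\GL_2(5)$ such that $(1\otimes v)^{-1}a$ preserves three of them. Then $(1\otimes v)^{-1}a=u\otimes1$ for some $u\in\GL(P)$, that is, $a=u\otimes v$. Since $a$ is an isometry, $u$ multiplies $\omega$ by $m=(\det v)^{-1}$. Therefore $\det u=m^2$.

The perfect group $1\otimes\SL_2(5)$ lies in $\Omega(D)$, so we may replace $v$ by $\mathrm{diag}(1,m^{-1})$. Then $a$ preserves two complementary Lagrangian subspaces and acts on the first as $u$. Such an isometry has determinant $1$ and spinor norm $\det u$, which is a square.
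\end{proof}

\subsection{Tensor products of cyclic orbifolds}\label{S:cyc}

Let $\ell$ be an odd prime and let $n>1$ be a power of $\ell$. We call $(N,g)$ an \emph{$n$-pair} if
\begin{enumerate}[(i)]
\item $N$ is a positive-definite even unimodular lattice without roots, and its rank is a positive multiple of $24n/\ell$;
\item $g\in O(N)$, and all eigenvalues of $g$ are primitive $n$-th roots of unity.
\end{enumerate}
The Leech lattice $\Lambda$ has fixed-point free isometries of orders $3$ and $5$, so it gives a $3$-pair and a $5$-pair.

\begin{lemma}\label{L:pair}
An $\ell^2$-pair exists for every odd prime $\ell$.
\end{lemma}

\begin{proof}
Let $R$ be the root lattice $A_{\ell-1}\subset\Z^\ell$. Up to scaling, $\D(R\otimes\Lambda)$ is the quadratic space $\Lambda/\ell\Lambda$. It is hyperbolic, as it has dimension $24$ and determinant $1$. So there is an even unimodular lattice $N_0$ between $R\otimes\Lambda$ and $R^*\otimes\Lambda$.

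Every vector of $R^*\otimes\Lambda$ is the projection of some $(x_1,\dots,x_\ell)\in\Lambda^\ell$, and its norm is $\ell^{-1}\sum_{i<j}(x_i-x_j|x_i-x_j)$. If the vector is non-zero, this is at least $4(\ell-1)/\ell>2$. Hence $N_0$ has no roots. The cyclic shift $g_0$ acts trivially on $\D(R\otimes\Lambda)$, so it is a fixed-point free isometry of $N_0$ of order $\ell$. Now take $N=N_0^\ell$ and $g(y_1,\dots,y_\ell)=(g_0y_\ell,y_1,\dots,y_{\ell-1})$.
\end{proof}

Let $(N,g)$ be an $n$-pair of rank $d$, and let $\hat g\in\Aut(V_N)$ be a lift of $g$ of order $n$. If $g^i$ has order $m>1$, then the irreducible $\hat g^i$-twisted module has conformal weight (\cite{DL})
\begin{equation}\label{Eq:wt}
\frac{1}{4m^2}\cdot\frac{d}{m-m/\ell}\sum_{0<k<m,\ \ell\nmid k}k(m-k)=\frac d{24}\Big(1+\frac\ell{m^2}\Big)>1.
\end{equation}
For $m=n$, this number lies in $\frac1n\Z$ by (i). By \cite{EMS}, $V_N^{\hat g}$ is pointed and $\irr(V_N^{\hat g})\cong(\Z/n\Z)^2$ is hyperbolic. The eigenspaces $V_N(j)$ of $\hat g$, with eigenvalues $\e(j/n)$, form a cyclic Lagrangian subgroup. Moreover, $(V_N^{\hat g})_1=0$ and $\varepsilon(V_N(1))=1$.

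Now let $n_1,\dots,n_t$ be powers of distinct odd primes $\ell_1,\dots,\ell_t$, and let $(N_i,g_i)$ be an $n_i$-pair. Set
\begin{equation}\label{Eq:W}
W=\bigotimes_{i=1}^t\big(V_{N_i}^{\hat g_i}\big)^{\otimes4}.
\end{equation}
Then $W$ is pointed, $W_1=0$, and $D_{\ell_i}\cong(\Z/n_i\Z)^8$ is hyperbolic.

\begin{proposition}\label{P:det}
For $W$ as in \eqref{Eq:W}, every element of $A$ has determinant $1$ on each $D/\ell_iD$.
\end{proposition}

\begin{proof}
By \eqref{Eq:wt}, a module in $T$ has no tensor factor from a twisted sector. On the other hand, $T$ contains the modules which have $V_{N_i}(1)$ as one factor and the vacuum module as every other factor. So $T$ generates the Lagrangian subgroup $I$ of all modules without twisted factors. Hence $A$ preserves $I$.

The $\ell_i$-parts of $I$ and $D/I$ are free $\Z/n_i\Z$-modules, and they are dual to each other under $b$. The determinants of an element of $A$ on them are therefore mutually inverse.
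\end{proof}

\section{Neighbourhood graphs of hyperbolic genera}

In this section, we first verify Conjecture (A) in small central charge. We then glue the VOAs of Section 5 to rescaled $E_8$-lattices.

\subsection{Central charge at most $24$}

By the classification of holomorphic VOAs of central charge $24$ with $V_1\neq0$, there are $70$ of them, and they form the $11$ hyperbolic genera in Table \ref{Table:24} (see \cite{Ho,BLS2,MR1}). In the table, $\prod a_i^{b_i}$ denotes the group $\bigoplus(\Z/a_i\Z)^{b_i}$.

\begin{longtable}{|c|c|c|c||c|c|c|c|}
\caption{Hyperbolic genera of central charge $24$ with $r>0$}\label{Table:24}
\\ \hline
Genus&$r$&$D$&$|\G|$&Genus&$r$&$D$&$|\G|$\\ \hline
A&$24$&$1$&$24$&G&$8$&$2^63^6$&$2$\\
B&$16$&$2^{10}$&$17$&H&$6$&$7^5$&$1$\\
C&$12$&$3^8$&$6$&I&$6$&$2^14^18^4$&$1$\\
D&$12$&$2^{10}4^2$&$9$&J&$6$&$2^44^23^5$&$2$\\
E&$10$&$2^24^6$&$5$&K&$4$&$2^24^25^4$&$1$\\
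F&$8$&$5^6$&$2$&&&&\\
\hline
\end{longtable}

We take two further facts from the same sources. In the cases D and J, the lattice $L$ has genus $\II_{12,0}(2_{\II}^{-10}4_{\II}^{-2})$ and $\II_{6,0}(2_{\II}^{+4}4_{\II}^{-2}3^{+5})$, respectively. The two VOAs in the genus J have weight one Lie algebras $A_{2,2}F_{4,6}$ and $A_{2,6}D_{4,12}$.

\begin{proposition}\label{P:24}
We have $\Sigma=1$ for every hyperbolic genus in Table \ref{Table:24}.
\end{proposition}

\begin{proof}
Proposition \ref{P:stable} covers A, B, C, E, F and G. The genera H, I and K have one element, and $s$ is surjective.

In the cases D and J, the Jordan constituent of $L_2$ of scale $2$ is of even type and has rank at least $4$. So Lemma \ref{L:inK} (2) applies. In the case D we have $S=\{2\}$, and \eqref{Eq:Sigma} gives $\Sigma=1$.

In the case J, choose $\xi=(L,\phi)$ such that $V=V(\xi)$ has $V_1=A_{2,2}F_{4,6}$. The long roots of a simple ideal of level $k$ have norm $2/k$. Let $\alpha\in L^*$ be a root of $A_{2,2}$, so that $(\alpha|\alpha)=1$. The coroot $2\alpha$ pairs integrally with all weights of $V$, and hence it lies in $L$. Since $q(2\alpha)=2$, Lemma \ref{L:inK} (1) shows that $\vartheta(K)$ contains $(-1,2)\in\Delta_3$. By \eqref{Eq:Sigma} and Lemma \ref{L:inK} (2), $\Sigma$ is generated by $\Delta_3^0$, and therefore by $(1,2)=(1,5)\in\Delta_3^0$. Since $(1,5)\in\Delta_2$ lies in $\vartheta(K)$, we obtain $\Sigma=\langle[5]\rangle$.

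The orthogonal complement of $\alpha$ in $L_5/5L_5$ has dimension $5$, so it contains a non-zero isotropic vector. Let $L'$ be the corresponding $5$-neighbour of $L$, with the marking $\phi'$ given by Lemma \ref{L:local} (1). Then $\alpha\in L_5\cap L'_5$, and so $(\phi(\alpha),\alpha)\in\Gamma(L',\phi')$. By \eqref{Eq:V}, $\alpha$ is also a root of $V(L',\phi')_1$. The roots of $A_{2,6}D_{4,12}$ have norms $1/3$ and $1/6$, and hence $V(L',\phi')\cong V$. Thus $V$ is an inner $5$-neighbour of itself, and $[5]=1$ by Theorem \ref{T:comp} (1).
\end{proof}

\subsection{An invariant of inner orbifolds of prime order}

In this subsection, $W$ is the VOA \eqref{Eq:W} and $n=n_1\cdots n_t$. The lattice $(E_8)_\ell$ is a sum of four hyperbolic planes for every $\ell$. Hence $\D(\sqrt nE_8)\cong D$, and $\G(W,8)$ is non-empty by Proposition \ref{P:iso} (1). By Lemma \ref{L:Nik} (1), the lattice underlying any marked lattice of rank $8$ lies in the genus of $\sqrt nE_8$, so it is isometric to $\sqrt nE_8$.

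Fix a basis of each $\F_{\ell_i}$-space $D/\ell_iD$. For a marked lattice $(L,\phi)$ of rank $8$, choose a $\Z$-basis of $L^*$, and let $\delta_i\in\F_{\ell_i}^\times$ be the determinant of its image under $\phi$ in $D/\ell_iD$. The class
$$\delta(L,\phi)=(\delta_1,\dots,\delta_t)\in\Big(\prod_{i=1}^t\F_{\ell_i}^\times\Big)\Big/\langle(-1,\dots,-1)\rangle$$
does not depend on the basis of $L^*$.

\begin{proposition}\label{P:delta}
The class $\delta(L,\phi)$ depends only on the isomorphism class of $V(L,\phi)$, and it takes at least $2^{t-1}$ values on $\G(W,8)$. Inner $p$-neighbours have the same $\delta$ for every prime $p\notin\{n_1,\dots,n_t\}$.
\end{proposition}

\begin{proof}
The first assertion follows from Propositions \ref{P:iso} (2) and \ref{P:det}. Composing $\phi$ with a reflection of $D_{\ell_i}$ changes the sign of $\delta_i$ alone, which gives $2^{t-1}$ values.

By Lemma \ref{L:adj}, it remains to consider $p$-adjacent marked lattices $(L,\phi)$ and $(L',\phi')$ with $p\notin\{n_1,\dots,n_t\}$. If $p\mid n$, then $p^2\mid n$, which contradicts Lemma \ref{L:local} (2). So $p\nmid n$, and the two marked lattices agree at every $\ell_i$ by Lemma \ref{L:local} (1). The rational matrix which transforms a basis of $L^*$ into a basis of $(L')^*$ is then $\ell_i$-integral for all $i$. Its determinant is $\pm1$, because the covolumes are equal. Hence all $\delta_i$ are multiplied by the same sign.
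\end{proof}

\subsection{The connectedness conjecture}

We can now complete Table \ref{Table:main}.

\begin{theorem}\label{T:main}\
\begin{enumerate}[{\rm (1)}]
\item For every hyperbolic genus of holomorphic VOAs of central charge at most $24$ and every $p\nmid|D|$, the inner $p$-neighbourhood graph is connected.
\item Let $W=V_N^P$ be as in Section \ref{S:A24}. Then $\G(W,8)$ is a hyperbolic genus of central charge $32$ with lattice $\sqrt5E_8$. Its inner $p$-neighbourhood graph is connected if $p\equiv\pm2\pmod5$, and it has exactly two components if $p\equiv\pm1\pmod5$.
\item For every $t\ge1$, there is a hyperbolic genus whose lattice is a rescaled $E_8$-lattice and for which the union of the inner $p$-neighbourhood graphs over all primes $p$ has at least $2^{t-1}$ components.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $r=0$, the graph has one vertex. The other holomorphic VOAs of central charge less than $24$ are the VOAs of the even unimodular lattices of rank $8$ and $16$ (\cite{DM2}), to which Proposition \ref{P:stable} applies. The remaining genera are covered by Proposition \ref{P:24}. Now use Theorem \ref{T:comp}.

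(2) By Lemma \ref{L:DA24}, $D$ is isometric to $\D(L)$ for $L=\sqrt5E_8$. So $\G(W,8)$ is non-empty, and its central charge is $24+8$. Here $S=\{5\}$. Let $k\in K_S$, viewed as an isometry of $(E_8)_5$. Its reduction modulo $5$ is its action on $\D(L)$, which has determinant $1$ and trivial spinor norm by Proposition \ref{P:Omega}. By Lemma \ref{L:spin} (2), the same holds for $k$. Rescaling the form does not change the spinor norm of an isometry of determinant $1$, so $\vartheta(K_S)=1$. By \eqref{Eq:Sigma},
$$\Sigma\cong\Delta_5/\langle(-1,1),(1,5)\rangle\cong\Z_5^\times/(\Z_5^\times)^2,$$
and $[p]$ is the Legendre symbol $\left(\frac p5\right)$. The assertion follows from Theorem \ref{T:comp}.

(3) By Lemma \ref{L:pair}, we can take $n_i=\ell_i^2$ for all $i$ in \eqref{Eq:W}. Then no prime lies in $\{n_1,\dots,n_t\}$, and Proposition \ref{P:delta} applies to every $p$.
\end{proof}

\begin{remark}
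Take the $3$-pair and the $5$-pair from the Leech lattice in \eqref{Eq:W}. By Proposition \ref{P:delta}, we obtain a hyperbolic genus of central charge $200$ whose inner $p$-neighbourhood graph is disconnected for every $p\nmid|D|$.
\end{remark}

\begin{remark}
By Theorems \ref{T:single} and \ref{T:main} (3), there are holomorphic VOAs which are inner $n$-neighbours for some $n$, but which are not joined by any chain of inner neighbours of prime order.
\end{remark}

\end{document}
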